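# Where Gaussian statistics end in the stochastic scalar Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop renormalization and simulations have indicated that the one-dimensional Burgers equation with non-conserved white noise has Gaussian one-point statistics. We determine how far into the tails this description holds and find the law that replaces it. Let $n$ be the logarithm of the correlation length, so that the variance is of order $n$. The tail exponent is Gaussian at all heights between $\sqrt n$ and $n$. At heights $\Phi\gg n$ the probability is instead $\exp[-(1+o(1))|\lambda|\Phi^3/(6D\ln^2\mathrm{Re})]$, where $\lambda$ is the nonlinear coupling, $2D$ is the noise intensity and $\mathrm{Re}$ is the Reynolds number of the fluctuation. Both laws are proved, during growth and after saturation, without expanding in $\lambda$. We decompose the field into nearly independent contributions from different scales and solve the optimal-fluctuation problem exactly.

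## I. Introduction

A universality class far from equilibrium is identified by its scaling exponents and by the distribution of its fluctuations. The tails of that distribution are a strict test, since two systems can share exponents and low-order cumulants and still produce rare events by different mechanisms. For the Kardar-Parisi-Zhang equation [1], the nonlinearity already shows in the skewness of typical fluctuations. It is harder to detect in the Burgers equation with non-conserved noise [2],

$$\partial_t\phi=\nu\partial_x^2\phi+\lambda\phi\,\partial_x\phi+\eta,\qquad \langle\eta(x,t)\eta(x',t')\rangle=2D\,\delta(x-x')\delta(t-t'),\tag{1}$$

where $\nu,D>0$, $\lambda\ne0$, and $\eta$ is centered and Gaussian.

Rodríguez-Fernández and Cuerno [3] concluded that the one-point statistics of Eq. (1), and of its scalar generalizations in two dimensions, are asymptotically Gaussian. For system size $L$, their one-loop calculation gives a variance proportional to $\ln L$, zero odd cumulants, and a fourth cumulant growing like $(\ln L)^{1.05}$. Their simulations agree, and they proposed a linear equation as a large-scale substitute for Eq. (1). Gaussian histograms had also been seen by Verma [4]. In contrast, for smooth large-scale forcing, the saddle-point calculation of Balkovsky et al. [5] predicts a cubic tail exponent. Neither calculation gives the tail when the forcing acts on all scales.

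On the rigorous side, Bertini, Cancrini and Jona-Lasinio [6] constructed the solution through a directed polymer in a Brownian potential. De Vecchi, Janák and Priola [7] recently proved Gaussian-type exponential integrability of the spatial $L^2$ norm on a fixed interval with Dirichlet conditions. For discretized zero-temperature versions of the polymer, Dembin, Elboim, Hadas and Peled [8,9] and Otto, Palmieri and Wagner [10,11] obtained tail bounds on displacements and energies, and the logarithmic growth of the energy per unit length. Our single-scale estimates adapt their combination of shear invariance, concentration and ordering. Approximate additivity in the logarithm of the scale appears in [11] for the energy. Here we need it for the law of the endpoint slope.

In this article we prove that the Gaussian picture of [3] holds in one dimension far beyond typical fluctuations, and that it fails at heights that are a large multiple of the variance. We obtain the tail beyond that point with its exact constant.

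## II. Generic scale invariance

We solve Eq. (1) from $\phi=0$, on a ring of length $L$ or on the line ($L=\infty$). Let $v_*=(2D\lambda^2)^{1/3}$, and measure time in units of $2\nu/v_*^2$ and length in units of $2\nu/v_*$. Set $u=-\lambda(\phi-\bar\phi)/v_*$, where the bar is the space average, equal to zero on the line. Then

$$\partial_tu+u\,\partial_xu=\tfrac12\partial_x^2u+\xi .\tag{2}$$

Here $\xi$ is unit white noise, with its space average removed if $L<\infty$. On the ring we have passed to the frame moving with $\bar\phi$, which does not affect one-point laws.

The predicted exponents are $\alpha=0$ and $z=1$ [2,3], so the correlation length should be $\min(t,L)$. We assume $t,L\ge1$, write $u$ for $u(0,t)$, and define

$$n=\ln\min(t,L),\qquad \sigma^2=\langle u^2\rangle,\qquad \mathcal C(\theta)=\ln\langle e^{\theta u}\rangle .$$

Brackets, $\mathbb P$ and the norms $\|\cdot\|_p$ refer to the noise. The constants $c,C>0$ are absolute unless they carry subscripts, and $\sim$ means that the ratio tends to one.

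**Theorem.** *The law of $u$ is even, and the following hold.*

*(a) For large $n$, $cn\le\sigma^2\le Cn$. As $\theta\to0$ and $n\to\infty$, at arbitrary relative rates,*
$$\mathcal C(\theta)\sim\tfrac12\sigma^2\theta^2 .\tag{3}$$

*(b) As $\theta\to\infty$, uniformly in $t$ and $L$,*
$$\mathcal C(\theta)\sim\tfrac23\,\theta^{3/2}\ln\min\big(t\theta,\,L\theta^{1/2}\big).\tag{4}$$

**Corollary.** *As $n\to\infty$, $u/\sigma$ converges with all its moments to a standard Gaussian. Moreover,*
$$\ln\mathbb P(u>U)\sim-\frac{U^2}{2\sigma^2}\qquad\text{if }\ U/\sqrt n\to\infty\ \text{ and }\ U/n\to0,\tag{5}$$
$$\ln\mathbb P(u>U)\sim-\frac{U^3}{3\ln^2\min(tU^2,LU)}\qquad\text{if }\ U/(1+n)\to\infty .\tag{6}$$

*Proof.* The first claim is Eq. (3) at $\theta$ of order $1/\sigma$. For the tails we use the Gärtner-Ellis theorem [12]. It states that if $\beta\to\infty$ and $\beta^{-1}\ln\langle e^{\kappa\beta u/U}\rangle$ has a finite differentiable limit for all real $\kappa$, then $u/U$ obeys a large-deviation principle with speed $\beta$, whose rate is the Legendre transform of the limit.

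For (5), take $\beta=U^2/\sigma^2$. The limit is $\kappa^2/2$.

For (6), let $n_U=\ln\min(tU^2,LU)$ and $a=U/n_U$. Then $a\to\infty$ and $\ln\min(ta^2,La)=n_U+O(\ln n_U)$. With $\beta=a^3n_U$, Eq. (4) gives the limit $\frac23|\kappa|^{3/2}$, whose transform is $|x|^3/3$. ∎

In the original units, Eq. (6) reads

$$\ln\mathbb P(\phi-\bar\phi>\Phi)\sim-\frac{|\lambda|\Phi^3}{6D\ln^2\mathrm{Re}},\qquad \mathrm{Re}=\frac{|\lambda|\Phi}{\nu}\min(|\lambda|\Phi t,\,L).\tag{7}$$

All estimates are uniform in $t$. By uniform integrability they also hold in the saturated state, that is, for any weak limit as $t\to\infty$ at fixed $L$.

## III. Scale-by-scale analysis

Let $r$ be time counted backward from $t$, and write $\xi(r,z)$ for the reversed noise. The Cole-Hopf solution [6] is $u=\partial_xh$, where

$$h(x)=-\ln E_x\,e^{-V(X)},\qquad V(X)=\int_0^tdr\int_0^{X_r}dz\,\xi(r,z),$$

and $E_x$ averages over Brownian motion on $\mathbb R$ started at $x$. A polymer measure $Q$ is a Brownian law reweighted by $e^{-V}$ and normalized. For $0<b\le t$ we consider the slope at scale $b$,

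$$Y(b,t)=E_Q[X_b]/b,$$

where $X_0=X_t=0$. We write $Y^*(b,t)$ when $X_0=0$ and $X_t$ is free. Both have even laws, by reflection. Let $N(b,t)=2+\ln(t/b)$.

**Proposition 1.** *The following hold for all $p\ge2$, and every error $\Delta$ below is centered.*

*(i) $\|Y(b,t)\|_p\le CN(b,t)^2\,(p^{1/3}+t^{-1/2})$.*

*(ii) For $b\le s<t$ there is a coupling $Y(b,t)=Y(b,s)+Y(s,t)+\Delta$, with the two slopes on the right independent and*
$$\|\Delta\|_p\le C\sqrt{\ln N(b,t)}\,(p^{1/3}+s^{-1/2}).$$

*(iii) For $b\le s\le t$, let $v=0$ if $s=t$ and $v=L/s$ otherwise. There is a coupling $Y^*(b,t)=Y(b,s)+\Delta_{\rm top}$ with*
$$\|\Delta_{\rm top}\|_p\le C\sqrt{\ln N(b,s)}\,(p^{1/3}+s^{-1/2}+v).$$

*(iv) For $b\le1$, $-u=Y^*(b,t)+\Delta_{\rm visc}$ with*
$$\|\Delta_{\rm visc}\|_p\le Cb^{1/4}\sqrt{p+\ln[(2+n)/b]}.$$

The proof is in Appendix A. Letting $b\to0$ in (iv) shows that $u$ has an even law.

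We convert moment bounds into exponential ones by two standard facts. Suppose that $\|Z\|_p\le\alpha+\beta p^\kappa$ for all $p\ge2$, with $0<\kappa<1$. Then

$$\ln\langle e^{|\theta Z|}\rangle\le C_\kappa\big[1+|\theta|\alpha+(|\theta|\beta)^{1/(1-\kappa)}\big].\tag{8}$$

If $Z$ is centered and $\kappa\le\frac12$, then also

$$\ln\langle e^{\theta Z}\rangle\le C(\alpha+\beta)^2\theta^2.\tag{9}$$

We now group the scales into blocks of integer ratio $M\ge64$, and put $m=\ln M$.

**Proposition 2.** *If $s=bM^k$, there is a coupling $Y(b,s)=\Sigma+R$. Here $\Sigma=\sum_{i=0}^{k-1}Y_i$, the $Y_i$ are independent with the laws of $Y(bM^i,bM^{i+1})$, and*
$$\ln\langle e^{\theta R}\rangle\le Ck\ln m\,\min(\theta^2,|\theta|^{3/2})\qquad\text{whenever }\ bM\max(1,|\theta|)\ge1 .\tag{10}$$

*Proof.* Split the $k$ blocks recursively into two nearly equal groups. Starting from the leaves of this tree, build each parent from its two children by Proposition 1(ii), using fresh auxiliary randomness. Then $R$ is the sum of the errors.

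Say that a node has level $j\ge1$ if its number of leaves is in $(2^{j-1},2^j]$. Nodes of level $j$ have disjoint sets of leaves, so their errors are independent and there are at most $2^{1-j}k$ of them. Each has $\ln N\le Cj\ln m$.

Apply Hölder's inequality across levels, with weights $\epsilon_j=2^{-j/2}/3$. Every junction lies at a time at least $bM$. Using Eq. (9) for $|\theta|\le1$ and Eq. (8) for $|\theta|\ge1$, each error of level $j$ satisfies
$$\ln\langle e^{\theta\Delta/\epsilon_j}\rangle\le Cj\ln m\;\epsilon_j^{-2}\min(\theta^2,|\theta|^{3/2}).$$
Since $\sum_jj2^{-j}/\epsilon_j<\infty$, Eq. (10) follows. ∎

For $a\ge1$, take $s=\min(t,L/a)$ and $b=sM^{-k}\le1$. In Proposition 1(iii) we then have $v\le a$. Chaining the couplings gives

$$-u=\Sigma+\tilde R,\qquad \tilde R=R+\Delta_{\rm top}+\Delta_{\rm visc}.\tag{11}$$

For $1<q\le2$ and $q'=q/(q-1)$, Hölder's inequality yields

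$$q\ln\langle e^{\theta\Sigma/q}\rangle-\frac q{q'}\ln\langle e^{-q'\theta\tilde R/q}\rangle\ \le\ \mathcal C(\theta)\ \le\ \frac1q\ln\langle e^{q\theta\Sigma}\rangle+\frac1{q'}\ln\langle e^{q'\theta\tilde R}\rangle .\tag{12}$$

### A. Evaluation of cumulants

We prove part (a) of the Theorem. Take $a=1$ and $1/M<b\le1$, so that $km=n+O(m)$. For fixed $M$ and large $n$, Eqs. (9) and (10) and Proposition 1 give

$$\ln\langle e^{\theta\tilde R}\rangle\le Ck\ln m\;\theta^2\ \text{ for all }\theta,\qquad \|Y_i\|_p\le Cm^2p^{1/3}.\tag{13}$$

In particular $\|\tilde R\|_2^2\le Ck\ln m$. Choosing $M=64$ gives $\sigma^2\le Cn$. The same choice in Proposition 2, with Proposition 1(i) and (ii) for the incomplete block, gives

$$\|Y(r,t')\|_2^2\le CN(r,t')\qquad(1\le r\le t').\tag{14}$$

For the lower bound on $\sigma$, consider a block $Y=Y(b',t')$ with $b'\ge1$ and $t'=Mb'\le L/M$. All blocks but the first and last are of this kind. By Eqs. (14) and (A3), $\langle E_QX_r^2\rangle\le Cmr^2$ for $b'\le r\le t'$. Hence, for $w=C\sqrt m$,
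$$\langle Q(|X_r|\le wr)\rangle\ge\tfrac12 .$$

Let $\varphi$ be continuous with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$. Set $g(r,z)=\varphi(z/wr)/r$ for $b'\le r\le t'/2$, and zero otherwise. On the ring, periodize $g$ and remove its space average, which is at most $1/(4r)$ for large $M$. Then $\|g\|_{L^2}^2\le4wm$. Gaussian integration by parts and Eq. (A3) give

$$-\Big\langle Y\int g\,\xi\Big\rangle=\int_{b'}^{t'/2}\Big(1-\frac r{t'}\Big)\langle E_Q\,g(r,X_r)\rangle\,dr\ge\frac{m-\ln2}{8}.$$

The Cauchy-Schwarz inequality yields $\langle Y^2\rangle\ge cm/w\ge c\sqrt m$. Therefore
$$\sigma\ge\big[c(k-2)\sqrt m\,\big]^{1/2}-C(k\ln m)^{1/2}.$$
Fixing a large $M$ gives $\sigma^2\ge cn$.

Finally, the $Y_i$ are independent and even, so Eq. (13) implies
$$\ln\langle e^{\theta\Sigma}\rangle=\tfrac12\theta^2\langle\Sigma^2\rangle+O_M(n\theta^4)$$
for bounded $\theta$. Also $|\sigma-\|\Sigma\|_2|\le C(n\ln m/m)^{1/2}$. Equation (12) now gives, as $\theta\to0$ and $n\to\infty$,

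$$\limsup\frac{|\mathcal C(\theta)-\frac12\sigma^2\theta^2|}{n\theta^2}\le C\Big[q-1+q'\frac{\ln m}m+\sqrt{\frac{\ln m}m}\,\Big].$$

Letting $M\to\infty$ and then $q\to1$ proves Eq. (3).

## IV. Optimal fluctuation

For large $\theta=a^2$, each block is governed by an explicit configuration of the noise. For $\mu>0$ define

$$\zeta_\mu(r)=ar\,(\rho-1-\ln\rho),\qquad\rho=\frac{\mu r}{2a},\tag{15}$$

for $\rho<1$, and $\zeta_\mu(r)=0$ otherwise. Direct integration gives

$$\int_0^\infty\zeta_\mu\,d\mu=a^2,\qquad\int_0^\infty\mu\,\zeta_\mu\,d\mu=\frac{a^3}{3r},\qquad\frac12\int_0^\infty\dot\zeta_\mu^2\,dr=\frac{a^3}{3\mu}.\tag{16}$$

These curves are the level lines of the optimal force profile

$$\psi(r,y)=\int_0^\infty d\mu\;1\{0<y<\zeta_\mu(r)\}=\frac{2a}r\,\varrho\Big(\frac y{ar}\Big)1\{y>0\},\tag{17}$$

where $\varrho(\chi)\in(0,1]$ solves $\varrho-1-\ln\varrho=\chi$. By Eq. (16), $\int\psi\,dy=a^2$ and $\frac12\int\psi^2dy=a^3/3r$.

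When placed along the path $ar\ln(t/r)$, this force changes the slope by $a$ per unit of $\ln r$, at a Gaussian cost $a^3/3$. Appendix B proves that it achieves this and that no other configuration is cheaper to leading order. The precise statement is as follows.

**Proposition 3.** *Fix $M$. Along any sequence $(a,b,L)$ with $a\to\infty$ and $a^2b\to\infty$,*
$$\limsup a^{-3}\ln\langle e^{a^2Y(b,Mb)}\rangle\le\tfrac23m+C.$$
*If also $aM^2b\le L$, then*
$$\liminf a^{-3}\ln\langle e^{a^2Y(b,Mb)}\rangle\ge\tfrac23m-C\sqrt m .$$

We can now prove part (b). Use Eq. (11) with $a=\sqrt\theta$ and $\ln\theta\le b\theta<M\ln\theta$. Put
$$n_\theta=\ln(s\theta)=\ln\min(t\theta,L\theta^{1/2}).$$
Then $n_\theta\ge\max(n,\frac12\ln\theta)$, and $km\sim n_\theta$ uniformly in $t$ and $L$.

For fixed $M$ and fixed $|\kappa|\ge1$, Eq. (8) and Proposition 1 give

$$\ln\langle e^{\kappa\theta\Delta_{\rm top}}\rangle=O(\theta^{3/2}\ln n_\theta),\qquad \ln\langle e^{\kappa\theta\Delta_{\rm visc}}\rangle=O\big(\theta^{3/2}\sqrt{\ln\theta}+\theta\sqrt{n_\theta}\big).$$

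Both are $o(\theta^{3/2}n_\theta)$. With Eq. (10) and Hölder's inequality, we obtain
$$\limsup\frac{\ln\langle e^{\kappa\theta\tilde R}\rangle}{\theta^{3/2}n_\theta}\le C|\kappa|^{3/2}\,\frac{\ln m}m .$$

The upper bound of Proposition 3 applies to every block, and the lower bound to every block but the last. The last block contributes a nonnegative amount, since it is centered. By Eq. (12), every limit point of $\mathcal C(\theta)/(\theta^{3/2}n_\theta)$ lies between

$$q^{-1/2}\big(\tfrac23-Cm^{-1/2}\big)-C_q\frac{\ln m}m\qquad\text{and}\qquad q^{1/2}\big(\tfrac23+Cm^{-1}\big)+C_q\frac{\ln m}m .$$

Letting $M\to\infty$ and then $q\to1$ proves Eq. (4). ∎

## V. Discussion

Both regimes come from the same sum over scales. A fluctuation of height $U$ is shared among about $n$ nearly independent contributions. If each share $U/n$ is small, only the variances matter and the tail is Gaussian. If each share is large, its cost is cubic. Equation (6) is then the cost $a^3/3$ per unit of $\ln r$, summed from the viscous time $1/a^2$ to the outer time $\min(t,L/a)$.

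The scale $U\asymp n$ of the crossover is sharp. By monotonicity and Eqs. (5) and (6), $-\ln\mathbb P(u>U)$ is of order $n$ there. The ratio of the true exponent to the Gaussian one diverges as $U/n\to\infty$. Thus no linear equation with Gaussian noise, including the substitute proposed in [3], reproduces the whole distribution. The discrepancy begins at about $\sqrt n$ standard deviations, where probabilities are inverse powers of the correlation length. This is consistent with the Gaussian histograms of [3].

Compared with the prediction for smooth forcing [5], the cubic exponent is reduced by $\ln^2\mathrm{Re}$, because the cost can be spread over many scales. The viscosity enters Eq. (7) only through this logarithm. At fixed time and $U\to\infty$, the exponent is $U^3/(3\ln^2U)$ on a ring and $U^3/(12\ln^2U)$ on the line.

## VI. Summary and conclusions

For the one-dimensional Burgers equation with non-conserved white noise, we have proved that the one-point tail is Gaussian up to heights $o(\ln\min(t,L))$. At much larger heights it follows the explicit law (7). The up-down symmetry of the distribution is exact in both regimes.

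We have not computed the prefactor of the variance or the crossover function at $U\asymp n$. Our argument relies on the ordering of paths in one dimension, and it does not address the two-dimensional equations studied in [3].

## Appendix A: Polymer estimates

### 1. Tools

For a time interval $I$ of length $\tau$, let $V_I$ be the part of $V$ accumulated in $I$. Define
$$F_I(x,y)=-\ln E_{x\to y}\,e^{-V_I},$$
where the average is over Brownian bridges, and take the continuous version. Let $Q^{x,y}$ be the corresponding polymer. Disjoint intervals give independent functions $F_I$. At fixed $t$, the partition functions have all positive and negative moments, which justifies the differentiations below.

*Variance.* At fixed $r$, the potential is a Brownian motion in space, or a periodic Brownian bridge. In both cases, increments over intervals of lengths $z,z'$ with a common left or right endpoint have covariance at most $\min(z,z')$. In particular,

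$$\mathrm{Var}[V(X)-V(X')]\le\int|X_r-X'_r|\,dr.\tag{A1}$$

*Shear.* For a deterministic path $\gamma$, we have $V(\gamma\pm X)=V(\gamma)+V'(X)$, where $V'$ has the law of $V$. This is the statistical tilt symmetry [13]. It shows that $\langle F_I(x,y)\rangle=c_\tau$ is independent of $x$ and $y$.

Let $B$ be Brownian motion or bridge from $0$, with covariance $G$, and let $f=-\ln E_Be^{-V}$. For a linear functional $\Lambda(X)$, set $\gamma_r=\mathrm{Cov}_B(\Lambda,X_r)$. The Cameron-Martin formula gives

$$\ln E_Qe^{\Lambda}=\tfrac12\mathrm{Var}_B\Lambda-V(\gamma)+f-f',\tag{A2}$$

where $f'$ has the law of $f$. Moreover, $Q$ tilted by $e^\Lambda$ has the law of $Q$ translated by $\gamma$. Differentiating in the tilt gives

$$\langle\mathrm{Cov}_Q(X_s,\varphi(X_r))\rangle=G(s,r)\langle E_Q\varphi'(X_r)\rangle,\qquad\langle\mathrm{Var}_QX_r\rangle=G(r,r)\le r.\tag{A3}$$

*Ordering.* Exchanging two paths after their first meeting preserves $V(X)+V(X')$. By the Karlin-McGregor argument [14], the kernel $e^{-(x-y)^2/2\tau-F_I(x,y)}$ is therefore totally positive of order two. Thus the rectangular increments of $F_I+(x-y)^2/2\tau$ all have the same sign. Also, each one-time marginal of $Q^{x,y}$ increases stochastically in $x$ and in $y$.

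*Concentration.* Let $\nabla$ be the gradient with respect to $\xi$, and let $\xi'$ be an independent copy of $\xi$. Pisier's inequality [15] states that, for a vector-valued Sobolev functional $Z$ and any norm,

$$\big\|\,|Z-\langle Z\rangle|\,\big\|_p\le\frac\pi2\,\big\|\,|\nabla Z\cdot\xi'|\,\big\|_p.\tag{A4}$$

For scalar $Z$, the right side is at most $C\sqrt p\,\big\|\,\|\nabla Z\|_{L^2}\big\|_p$.

### 2. One time interval

Throughout, $\omega=p^{1/3}+\tau^{-1/2}$.

**Lemma 1.** *For $Q=Q^{0,0}$ and $p\ge2$,*
$$\sup_r\|(E_QX_r^2)^{1/2}\|_p\le C\omega\tau,\qquad\|F_I(0,0)-c_\tau\|_p\le C\omega^2\tau .$$

*Proof.* Call the supremum $A$, which is finite, and let $f=F_I(0,0)$. Since $\nabla f=E_Q\nabla V$, Eq. (A1) gives $\|\nabla f\|_{L^2}^2\le\int E_Q|X_r|\,dr$. Hence $\|f-c_\tau\|_p\le C\sqrt{p\tau A}$.

Concavity of $\ln^2$ on $[e,\infty)$ gives
$$\alpha(E_QX_r^2)^{1/2}\le1+\ln E_Qe^{\alpha|X_r|}.$$
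Apply Eq. (A2) to $\Lambda=\pm\alpha X_r$ with $\alpha=A/\tau$. Then $|\gamma|\le A$, and we obtain
$$\frac{A^2}\tau\le2+\frac{A^2}{2\tau}+C\sqrt{p\tau A}.$$
Thus $A\le C\omega\tau$. The second bound follows from $p\le\omega^3$. ∎

**Lemma 2.** *Let $p\ge6$, and let $\gamma$ be the segment from $x_0$ to $y_0$. There is a random $S$ with $\|S\|_p\le C\omega$ such that, for all $x,y$,*
$$|F_I(x,y)-V_I(\gamma)-c_\tau|\le S\,(\omega\tau+|x-x_0|+|y-y_0|).$$

*Proof.* By shear, take $x_0=y_0=0$. Let $d(x)=\int E_{Q^{x,0}}X_r\,dr$. For $x<x'$, couple the marginals monotonically at each $r$. Then Eq. (A1) gives
$$\|\nabla F_I(x',0)-\nabla F_I(x,0)\|_{L^2}^2\le d(x')-d(x).$$
Given $\xi$, the Gaussian process $\nabla F_I(x,0)\cdot\xi'$ therefore has increments no larger in variance than those of Brownian motion at time $d(x)$. The Sudakov-Fernique inequality, Gaussian concentration and Eq. (A4) yield

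$$\Big\|\sup_{|x|\le\omega\tau}|F_I(x,0)-F_I(0,0)|\Big\|_p\le C\sqrt p\,\|d(\omega\tau)-d(-\omega\tau)\|_p^{1/2}\le C\omega^2\tau .$$

The last step uses shear and Lemma 1. The same bound holds in $y$.

By ordering, every rectangular increment of $F_I+(x-y)^2/2\tau$ within $[-\omega\tau,\omega\tau]^2$ is bounded in modulus by that of the whole square. Lemma 1 and Eq. (A1) control its four corners. Hence the supremum of $|F_I-c_\tau|$ over the square has norm at most $C\omega^2\tau$.

For the square centered at $(j,j')\omega\tau$, shear and Eq. (A1) give the bound $C\omega^2\tau(1+|j|+|j'|)^{1/2}$. Divide by $\omega\tau(1+|j|+|j'|)$ and sum the $p$th powers. The sum converges for $p\ge6$. ∎

### 3. Neighboring scales

**Lemma 3.** *Let $\tau/2\le s\le\tau\le t$ and $\hat p=2p+\ln(2+1/\tau+\|Y(\tau,t)\|_2)$. Then*
$$\|Y(s,t)-Y(\tau,t)\|_p\le C\min(\hat p^{1/3},\hat p^{1/2}\tau^{1/4}).$$
*The same holds with $Y^*$ in place of $Y$.*

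*Proof.* For the polymer on $[0,\tau]$, put $A(y)=E_{Q^{0,y}}X_s/s-y/\tau$. The difference to be bounded equals $E_QA(X_\tau)$. By shear, $A(y)$ has the law of the centered variable $A(0)$.

Since $\nabla A(0)=-\mathrm{Cov}_{Q^{0,0}}(X_s,\nabla V)/s$, we have
$$\|\nabla A(0)\|_{L^2}^2\le s^{-2}E_{Q^{0,0}}X_s^2\int_0^\tau E_{Q^{0,0}}|X_r|\,dr .$$
With $\omega$ evaluated at $\hat p$, Lemma 1 and Eq. (A4) give
$$\|A(0)\|_{\hat p}\le C\min(\omega,\hat p^{1/2}\omega^{3/2}\tau)\le C\min(\hat p^{1/3},\hat p^{1/2}\tau^{1/4}).$$

Let $\epsilon=\min(1,\tau^{1/4})$ and $S=\sup_{j\in\mathbb Z}|A(j\epsilon\tau)|(1+|j|)^{-2/\hat p}$. Then $\|S\|_{\hat p}\le C\|A(0)\|_{\hat p}$. Because $A(y)+y/\tau$ is increasing,
$$|A(y)|\le\epsilon+S\,(2+|y|/\epsilon\tau)^{2/\hat p}.$$
Consequently,
$$\|E_QA(X_\tau)\|_{\hat p/2}\le\epsilon+\|S\|_{\hat p}\,\big\langle E_Q(2+|X_\tau|/\epsilon\tau)^2\big\rangle^{1/\hat p}.$$
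By Eq. (A3), $\langle E_QX_\tau^2\rangle\le\tau+\tau^2\|Y(\tau,t)\|_2^2$. The choice of $\hat p$ therefore makes the last factor bounded. ∎

*Proof of Proposition 1(i).* Start from $Y(t,t)=0$ and apply Lemma 3 at most $CN(b,t)$ times. Lemma 1 gives $\|Y(\tau,t)\|_2\le C(t+\sqrt t)/\tau$. Hence $\hat p\le2p+C[N(b,t)+\ln_+(1/t)]$ at every step, and the bound follows by summation. ∎

### 4. Additivity

*Proof of Proposition 1(ii) and (iii).* Let $N$ be the value appearing in the respective statement, and set $v=0$ in case (ii). In both cases the slope on the left equals $\int H(y)P(y)\,dy$, where

$$H(y)=E_{Q^{0,y}}X_b/b,\qquad P(y)\propto e^{-y^2/2s-F_{[0,s]}(0,y)-h_s(y)} .$$

The function $H$ is increasing and depends only on the noise in $[0,s]$. Also, $H(y)$ has the law of $Y(b,s)+y/s$. The function $h_s$ depends only on the noise at $r>s$.

Let $y_\alpha$ be the median of the reference density $P_\alpha(y)\propto e^{-y^2/2s-h_s(y)+\alpha y}$.

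- In case (ii), $h_s(y)=y^2/[2(t-s)]+F_{[s,t]}(y,0)$, and the last term has stationary increments. So $y_\alpha$ has the law of $y_0+\alpha s(1-s/t)$. Set $Z=y_0/s$, which has an even law.
- In case (iii), $h_s$ is zero or $L$-periodic. In the periodic case, conditioning on $y$ modulo $L$ turns $P_\alpha$ into a discrete Gaussian centered at $\alpha s$. In either case $|y_\alpha-\alpha s|\le C(vs+\sqrt s)$. Set $Z=0$.

Fix $p\ge6$ and a large absolute constant $C_0$. Put
$$K=C_0\big(p^{1/3}+\sqrt{\ln N/s}+v\big),\qquad y_*=y_{2K}.$$
Apply Lemma 2 conditionally on $h_s$. With probability at least $1-e^{-p}$,
$$|F_{[0,s]}(0,y)-F_{[0,s]}(0,y_*)|\le K^2s+K|y-y_*|\quad\text{for all }y.$$
On this event, for $y'\le y_*\le y$,
$$\frac{P(y)}{P(y')}\le\frac{P_{2K}(y)}{P_{2K}(y')}\,e^{2K^2s-K(y-y')}.$$
Since $y_*$ is the median of $P_{2K}$, the mass of $P$ beyond $y_*+lKs$ is at most $e^{(2-l)K^2s}$ for $l\ge0$. Writing $H_l=H(y_*+lKs)$, we get
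$$\int HP\le H_3+\sum_{l\ge3}(H_{l+1}-H_l)\,e^{(2-l)K^2s}.$$

By part (i), $\|H_{l+1}-H_l\|_p\le CN^2K$. Since $K^2s\ge C_0^2\ln N$, the sum has norm at most $K/e$. It thus exceeds $K$ with probability at most $e^{-p}$. Furthermore, $H_3$ is stochastically below $Y(b,s)+Z+6K$, with independent summands. Hence, for all $x$,

$$\mathbb P\Big(\int HP>x+7K\Big)\le\mathbb P\big(Y(b,s)+Z>x\big)+2e^{-p}.\tag{A5}$$

Both variables have even laws, so Eq. (A5) also holds with their roles exchanged. In case (ii), the same argument with $b=s$ and the same $K$ compares $Z$ with $Y(s,t)$, because $Y(s,s)=0$.

Let $A_1$ be the slope on the left of the statement. Let $A_2$ be $Y(b,s)+Y(s,t)$ in case (ii) and $Y(b,s)$ in case (iii). With $K'=14K$, we have shown
$$\mathbb P(A_1>x+K')\le\mathbb P(A_2>x)+4e^{-p},$$
and the same with $A_1$ and $A_2$ exchanged.

Couple $A_1$ and $A_2$ by their quantiles. For each integer $j$, the event $\{A_1>(j+1)K',\ A_2\le jK'\}$ then has probability at most $4e^{-p}$, and so does its counterpart with the indices exchanged. By part (i), $|A_2|\le CN^2K$ outside probability $e^{-p}$. Summing over the $CN^2$ relevant values of $j$ gives
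$$\mathbb P(|A_1-A_2|>2K')\le CN^2e^{-p}.$$
Replacing $p$ by $p+C\ln N$ and integrating the tail proves both moment bounds. The errors are centered because $A_1$ and $A_2$ are. ∎

### 5. Viscous scales

*Proof of Proposition 1(iv).* Parts (i) and (iii), with $s=\min(t,L)$, give
$$\|Y^*(\tau,t)\|_2\le C[2+n+\ln(1/\tau)]^2\qquad(\tau\le1).$$
Apply Lemma 3 at $\tau=b2^{-j}$ and sum over $j\ge0$. The slopes converge in every $L^p$ to a limit $Y^*(0,t)$, and $Y^*(0,t)-Y^*(b,t)$ obeys the stated bound.

It remains to identify this limit. Let $\mathcal F_b$ be generated by the noise at $r>b$, and let $Y_x^*(b,t)=E_Q[X_b-x]/b$ for the free polymer started at $x$. Up to a constant,
$$h(x)=-\ln\int e^{-(x-y)^2/2b-F_{[0,b]}(x,y)-h_b(y)}\,dy .$$
By shear, $F_{[0,b]}(x,\cdot)$ has the law of $F_{[0,b]}(0,\cdot)$ plus a centered term that does not depend on $y$. Make this replacement in $\langle h(x)|\mathcal F_b\rangle$, differentiate the Gaussian factor in $x$, and undo the replacement. This gives
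$$\langle h(x)-h(0)\,|\,\mathcal F_b\rangle=-\int_0^x\langle Y^*_{x'}(b,t)\,|\,\mathcal F_b\rangle\,dx' .$$
Let $b\to0$ along the dyadic sequence. By translation invariance and martingale convergence, $\partial_xh=-Y_x^*(0,t)$. ∎

## Appendix B: One block at large $\theta$

We prove Proposition 3. Write $t=Mb$, $Y=Y(b,t)$ and $\mathcal E(y)=\frac12\int_0^t\dot y^2\,dr$. Divide $[0,t]$ into $JM$ intervals of length $\tau=b/J$, and let $F_j$ be the function $F_I$ of the $j$th interval. A bar now denotes linear interpolation on this mesh. The limit in $a$ is taken at fixed $M$ and $J$.

### 1. Upper bound

Under $Q$, the path $\bar X$ has density proportional to $e^{-\mathcal S}$, where $\mathcal S=\mathcal E+\sum_jF_j$. Let $z$ be piecewise linear on the mesh and vanish at $0$ and $t$. Then $E_Qe^{\mathcal S(\bar X)-\mathcal S(\bar X-z)}=1$, so Jensen's inequality gives

$$E_Q\int\dot{\bar X}\dot z\,dr\le\mathcal E(z)+E_Q\sum_j\big[F_j(\bar X-z)-F_j(\bar X)\big].\tag{B1}$$

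For $0<\mu<2a/b$, let $z_\mu$ interpolate $\zeta_\mu(r)-(r/t)\zeta_\mu(t)$ linearly between $0$ and the mesh points in $[b,t]$. It is nonnegative, because $\zeta_\mu(r)/r$ is nonincreasing. Equation (16) gives

$$\int z_\mu\,d\mu=\frac{a^2}bG(b,\cdot),\qquad\int\mathcal E(z_\mu)\,d\mu\le a^3\Big(\frac m3+C\Big),\qquad\iint\mu z_\mu\,dr\,d\mu\le a^3\Big(\frac m3+C\Big).\tag{B2}$$

For the second relation, interpolation decreases $\mathcal E$. Thus $\mathcal E(z_\mu)\le a^3/3\mu$ when $\mu>2a/t$, and $\mathcal E(z_\mu)\le Ca^2t$ otherwise. For the third, use the trapezoidal rule for $1/r$. By the first relation, integrating Eq. (B1) over $\mu$ produces $a^2Y$ on the left.

Partition the values of $\bar X$ into boxes of side $\ell=\tau+\sqrt\tau$, indexed by $\mathbf k\in\mathbb Z^{JM-1}$. Let $\gamma_{\mathbf k}$ be the piecewise linear path through the points $k_j\ell$. For a piecewise linear $\gamma$, let $R_j(\gamma)$ be the supremum of $|F_j-V_j(\gamma)-c_\tau|$ over endpoints within $\ell$ of those of $\gamma$. Here $V_j$ is the potential in the $j$th interval. Lemma 2 gives $\|R_j(\gamma)\|_p\le C(p^{2/3}\tau+1)$.

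We obtain
$$a^2Y\le a^3(m/3+C)+E_Q[\Xi_{\mathbf k}+R_{\mathbf k}],$$
where $\mathbf k$ is the box containing $\bar X$ and

$$\Xi_{\mathbf k}=\int\big[V(\gamma_{\mathbf k}-z_\mu)-V(\gamma_{\mathbf k})\big]d\mu,\qquad R_{\mathbf k}=\sum_j\int\big[R_j(\gamma_{\mathbf k}-z_\mu)+R_j(\gamma_{\mathbf k})\big]d\mu .$$

For fixed $\mathbf k$, the variable $\Xi_{\mathbf k}$ is centered Gaussian, with
$$\tfrac12\mathrm{Var}\,\Xi_{\mathbf k}\le\tfrac12\iiint\min(z_\mu,z_{\mu'})\,dr\,d\mu\,d\mu'\le\iint\mu z_\mu\,dr\,d\mu\le a^3(m/3+C).$$
The $JM$ summands of $R_{\mathbf k}$ are independent, and each is a mixture of variables $R_j$ with total weight $4a/b$. Jensen's inequality and Eq. (8) give
$$\ln\langle e^{2q'R_{\mathbf k}}\rangle\le C_qM\big(J+Ja/b+a^3/J^2\big).$$

To handle the randomness of $\mathbf k$, put $\pi(\mathbf k)=\prod_j(1+|k_j|)^{-2}$. Then
$$e^{E_Q[\Xi_{\mathbf k}+R_{\mathbf k}]}\le\prod_j\big(2+E_Q|X_{j\tau}|/\ell\big)^2\;\sum_{\mathbf k}\pi(\mathbf k)\,e^{\Xi_{\mathbf k}+R_{\mathbf k}} .$$
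By Lemma 1, each moment of the product is bounded uniformly in $a$, $b$ and $L$. The weights $\pi$ are summable, and $a/b=o(a^3)$. Hölder's inequality with exponents $(2q',q,2q')$ therefore yields
$$\limsup a^{-3}\ln\langle e^{a^2Y}\rangle\le(1+q)(m/3+C)+C_qM/J^2 .$$
Let $J\to\infty$ and then $q\to1$. ∎

### 2. Lower bound

Put $\delta=m^{-1/2}<\frac12$ and $a'=(1-2\delta)a$. The hypothesis implies $at/L\le\delta$. Define
$$\gamma_r=a'\int_b^tG(r,r')\,\frac{dr'}{r'},\qquad\text{so that}\qquad\gamma_b/b\ge a'(m-1).$$
On the ring, let $\psi_L(r,y)=\sum_j\psi(r,y+jL)-a^2/L$. On the line, let $\psi_L=\psi$. Denote by $\Psi_L$ and $\Psi$ the primitives in $y$ that vanish at $0$.

Shift the noise by $g(r,z)=-\psi_L(r,\gamma_r-z)$ for $b\le r\le t$. By Eq. (17) and the covariance bound above Eq. (A1), $\frac12\|g\|_{L^2}^2\le a^3m/3$. The Cameron-Martin formula and Jensen's inequality give

$$\ln\langle e^{a^2Y}\rangle\ge a^2\langle Y[\xi+g]\rangle-a^3m/3.\tag{B3}$$

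Write $X=\gamma-y$. By shear, in the shifted noise $y$ is distributed as $\tilde Q\propto e^{\Gamma(y)}Q$, where $Q$ is a copy of the unshifted polymer and
$$\Gamma(y)=\int_b^t\big[a'y_r/r-\Psi_L(r,y_r)\big]dr .$$
We must show that $y_b$ is small under $\tilde Q$.

*A deterministic inequality.* Set
$$\mathcal W(r,y)=a^2r\int_0^{y_+/ar}[\chi-1+\varrho(\chi)]\,d\chi .$$
This is a $C^1$ function with $\mathcal W\le y^2/2r$, and

$$\partial_r\mathcal W+\tfrac12(\partial_y\mathcal W)^2=\Psi-ay_+/r.\tag{B4}$$

Indeed, both sides vanish for $y\le0$. For $y>0$, since $\varrho'=\varrho/(\varrho-1)$, both have derivative $a^2(2\varrho-1)$ with respect to $y/ar$.

Let $y$ have finite energy, with $y_0=y_t=0$. Integrate the inequality $\frac12\dot y^2\ge\dot y\,\partial_y\mathcal W-\frac12(\partial_y\mathcal W)^2$ over $[b,t]$, and use $\frac12\int_0^b\dot y^2\ge y_b^2/2b\ge\mathcal W(b,y_b)$. Equation (B4) gives
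$$\mathcal E(y)\ge\int_b^t\big[a(y_r)_+/r-\Psi(r,y_r)\big]dr .$$

On the ring, $\Psi_L$ is periodic and concave on $[0,L]$, hence nonnegative. Thus $\Psi_L\ge\Psi-a^2y_+/L$ for all $y$. Since $\Psi\ge0$ and $a^2/L\le\delta a/r$, we get $\Gamma\le(1-\delta)\mathcal E$. Using $|y_b|\le\sqrt{2b\mathcal E}$, we conclude that

$$\Gamma(y)+a|y_b|\le(1-\delta/2)\,\mathcal E(y)+a^2b/\delta.\tag{B5}$$

Also, $-a^2/L\le\psi_L\le2a/r$, so $|\Gamma(y)-\Gamma(y')|\le(2a/b)\int|y-y'|\,dr$ for any two paths.

*Thermal and noise fluctuations.* Jensen's inequality gives
$$aE_{\tilde Q}|y_b|\le\ln E_Qe^{\Gamma+a|y_b|}-E_Q\Gamma .$$
By Lemma 1, $\langle|E_Q\Gamma|\rangle\le C_Ma(b+\sqrt b)=o(a^2b)$. Apply Eq. (B5) to $\bar y$, and use Hölder's inequality with $q=1+\delta/2$. With $\epsilon=\delta^2/4$,

$$\ln E_Qe^{\Gamma+a|y_b|}\le\frac{a^2b}\delta+\frac1q\ln E_Qe^{(1-\epsilon)\mathcal E(\bar y)}+\frac1{q'}\ln E_Q\exp\Big(\frac{2q'a}b\int|y-\bar y|\,dr\Big).\tag{B6}$$

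Consider the second term. Relative to the Brownian bridge, $\bar y$ has density proportional to $e^{-T}$, with $T=\sum_j(F_j-c_\tau)$. Lemma 2 with $p=6$ gives
$$|T|\le S\big(\tau+\sqrt\tau+\sqrt{\tau\mathcal E(\bar y)}\big)\le\tfrac\epsilon2\mathcal E(\bar y)+C_\epsilon(1+\tau+\tau S^2),$$
where $\langle\tau S^2\rangle\le C_{J,M}(1+\tau)$. Under the bridge, $2\mathcal E(\bar y)$ is chi-square with $JM-1$ degrees of freedom. The second term therefore has mean at most $C_{J,M}(1+b)=o(a^2b)$.

For the third term, convexity bounds the logarithm by
$$\frac1t\int_0^t\ln E_Qe^{\beta|\Lambda_r|}\,dr,\qquad\Lambda_r=y_r-\bar y_r,\quad\beta=2q'aM .$$
Let $l_\pm=\ln E_Qe^{\pm\beta\Lambda_r}$. Equation (A2) gives $\langle l_\pm\rangle\le\beta^2\tau/2$, and Jensen's inequality gives $l_\pm\ge-\beta E_Q|\Lambda_r|$. Hence
$$\langle\ln E_Qe^{\beta|\Lambda_r|}\rangle\le\ln2+\langle\max l_\pm\rangle\le\ln2+\beta^2\tau+\beta\langle E_Q|\Lambda_r|\rangle\le C_Ma^2b/J+o(a^2b).$$

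Letting $J\to\infty$ after the limit in $a$, we find $\limsup\langle E_{\tilde Q}|y_b|\rangle/(ab)\le1/\delta$. Equation (B3) then gives
$$\liminf a^{-3}\ln\langle e^{a^2Y}\rangle\ge(1-2\delta)(m-1)-\frac1\delta-\frac m3\ge\frac23m-C\sqrt m .\qquad∎$$
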